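\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On the $L^{2}$-subgroup rigidity of countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every countable group is $L^{2}$-subgroup rigid in the
sense of Jaikin-Zapirain. More precisely, every subgroup of a countable
group has an $L^{2}$-closure. No assumption on finite generation,
torsion or the Atiyah conjecture is needed. As an application, we
recognize amalgamated free products of finitely generated groups by
their relative first $L^{2}$-Betti numbers.
\end{abstract}

\maketitle

All groups and all $G$-sets in this paper are countable, and modules
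are left modules. Our groups may have torsion, need not be finitely
generated, and are not required to satisfy any form of the Atiyah
conjecture.

For a group $G$, let $\cN(G)$ be its von Neumann algebra, with trace
$\tau$, and let $\cU(G)$ be the algebra of affiliated operators
\cite[Chapter 8]{Lueck}. There are natural inclusions of
$\QQ G$-modules $\cN(G)\subset\ell^{2}(G)\subset\cU(G)$, where $G$ acts
on $\ell^{2}(G)$ by $(h\xi)(g)=\xi(h^{-1}g)$. For a $\QQ G$-module $M$,
let $\tor(M)$ be the intersection of the kernels of all
$\QQ G$-homomorphisms $M\to\cU(G)$. For a non-empty $G$-set $X$, let
$I(X)$ be the kernel of the augmentation $\QQ[X]\to\QQ$. Thus $I(G/H)$
is the quotient of the augmentation ideal of $G$ by the left ideal
generated by the augmentation ideal of $H$.

Following Jaikin-Zapirain \cite{JZ}, a subgroup $K$ with $H\le K\le G$
is called the {\em $L^{2}$-closure} of $H$ in $G$ if
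$$ \tor(I(G/H))=\ker\big(\QQ[G/H]\to\QQ[G/K]\big)\;. $$
There is at most one such $K$. The issue is its existence, since a
submodule of $I(G/H)$ need not come from a subgroup. The group $G$ is
{\em $L^{2}$-subgroup rigid} if each of its finitely generated subgroups
has an $L^{2}$-closure.

Jaikin-Zapirain proved that free groups are $L^{2}$-subgroup rigid,
deduced the conjecture of Dicks and Ventura that compressed subgroups of
free groups are inert, and suggested that other groups should be rigid
as well \cite{JZ}. With Kudlinska and S\'anchez-Peralta he then proved
rigidity for finitely generated torsion-free virtually free-by-cyclic
groups \cite[Theorem 7.7]{JKS}, as a step in the proof of a conjecture
of Gardam and Kielak; see \cite{Fields} for versions over other fields.
Our main result settles the problem of which groups are rigid:

\begin{theorem} \label{theo1}
Every subgroup $H$ of a countable group $G$ has an $L^{2}$-closure. It
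consists of those $g\in G$ for which $c(g)=0$ for every cocycle
$c\colon G\to\ell^{2}(G)$ that vanishes on $H$. In particular, every
countable group is $L^{2}$-subgroup rigid.
\end{theorem}

This is the transitive case of a statement about arbitrary permutation
modules:

\begin{theorem} \label{theo2}
For any countable group $G$ and any non-empty countable $G$-set $X$, the
module $\tor(I(X))$ is spanned over $\QQ$ by those differences $x-y$,
with $x,y\in X$, that belong to it.
\end{theorem}

As an application we obtain a Freiheitssatz with amalgamation. Put
$$ \beta(M)=\dim_{\cU(G)}\big(\cU(G)\otimes_{\QQ G}M\big)\;, $$
and let $\beta(G,H)=\beta(I(G/H))$ be the first $L^{2}$-Betti number of
$G$ relative to $H$.

\begin{theorem} \label{theo3}
Let $G$ be generated by finitely generated subgroups $A$ and $B$, and
let $C\le A\cap B$. Assume that $\beta(A,K)<\beta(A,C)$ for every
subgroup $K$ of $A$ that properly contains $C$, and likewise for $B$.
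Then
$$ \beta(G,C)\le\beta(A,C)+\beta(B,C)\;, $$
with equality if and only if the natural map $A\ast_{C}B\to G$ is an
isomorphism.
\end{theorem}

If $C$ is infinite and $b_{1}^{(2)}(C)=0$, the long exact homology
sequence gives $\beta(G,C)=b_{1}^{(2)}(G)$, and the equality in
Theorem~\ref{theo3} reads
$b_{1}^{(2)}(G)=b_{1}^{(2)}(A)+b_{1}^{(2)}(B)$. The example
$G=A=B=\mathbb{Z}$, $C=2\mathbb{Z}$ shows that the assumption on $C$
cannot be omitted.

The proofs of rigidity in \cite{JZ,JKS} work with division rings of
fractions of group algebras, and pass through characteristic $2$ and
subgroups of index $2$. None of these tools is available for a general
group.

We shall instead describe homomorphisms from $I(X)$ to $\ell^{2}(G)$ by
functions of finite energy on $X$. The advantage is that functions admit
non-linear operations, and these produce enough cut-off functions to
compute the torsion submodule. The relation between $\ell^{2}$-cocycles
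and functions of finite energy is classical (see \cite{BV}), as is the
stability of such functions under Lipschitz operations \cite{BD}. The
subgroups on which $\ell^{2}$-cocycles vanish were studied by Peterson
and Thom \cite{PT}.

Let $X$ be a non-empty $G$-set. Call $f\colon X\to\RR$ a {\em Dirichlet
function} if
$$ \sum_{g\in G}|f(gx)-f(gy)|^{2}<\infty
   \qquad\text{for all } x,y\in X\;. $$
These functions form a $G$-invariant vector space $\cD(X)$ which
contains the constants. If $u_{1},\ldots,u_{n}\in\cD(X)$ and
$F\colon\RR^{n}\to\RR$ is $L$-Lipschitz, then $f=F(u_{1},\ldots,u_{n})$
belongs to $\cD(X)$, because
$$ |f(gx)-f(gy)|^{2}\le L^{2}\sum_{k=1}^{n}|u_{k}(gx)-u_{k}(gy)|^{2}\;. $$
We extend every function on $X$ linearly to $\QQ[X]$.

For finitely generated modules, part (i) of the next lemma is in
\cite{JZ}. Its proof is the usual argument of cutting by projections,
cf.\ \cite{PT}.

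\begin{lemma} \label{lem4}
(i) If $M$ is a countable $\QQ G$-module, then $\tor(M)$ is the
intersection of the kernels of all $\QQ G$-homomorphisms
$M\to\ell^{2}(G)$.

(ii) An element $m\in I(X)$ lies in $\tor(I(X))$ if and only if $f(m)=0$
for every $f\in\cD(X)$.
\end{lemma}

\begin{proof}
(i) Since $\ell^{2}(G)\subset\cU(G)$, every homomorphism to
$\ell^{2}(G)$ vanishes on $\tor(M)$. Conversely, let $m\notin\tor(M)$,
and choose a homomorphism $\alpha\colon M\to\cU(G)$ with
$\alpha(m)\ne0$. Let $q\in\cN(G)$ be the right support projection of
$\alpha(m)$, so that $\tau(q)>0$. Enumerate $M$ as
$m_{1},m_{2},\ldots\,$. By the spectral theorem there are projections
$p_{n}\in\cN(G)$ with
$$ \alpha(m_{n})p_{n}\in\cN(G)\qquad\text{and}\qquad
   \tau(1-p_{n})\le2^{-n-1}\tau(q)\;. $$
Their infimum $p$ satisfies $\tau(1-p)\le\tau(q)/2$. Since
$\alpha(m_{n})p=\alpha(m_{n})p_{n}p$, the map $v\mapsto\alpha(v)p$ is a
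homomorphism from $M$ to $\cN(G)\subset\ell^{2}(G)$. It does not vanish
at $m$, because $\alpha(m)p=0$ would imply $q\le1-p$.

(ii) Taking real and imaginary parts in (i), we see that $\tor(I(X))$ is
the common kernel of the homomorphisms to the module $\ell^{2}(G,\RR)$
of real-valued square-summable functions. For $f\in\cD(X)$ put
$$ \alpha_{f}(m)(g)=f(g^{-1}m)\;,\qquad m\in I(X),\ g\in G\;. $$
As $I(X)$ is spanned by the differences $x-y$, we have
$\alpha_{f}(m)\in\ell^{2}(G,\RR)$. Moreover
$\alpha_{f}(hm)(g)=\alpha_{f}(m)(h^{-1}g)$, so $\alpha_{f}$ is a
homomorphism. Hence $m\in\tor(I(X))$ implies $f(m)=\alpha_{f}(m)(1)=0$.

Conversely, suppose that every Dirichlet function vanishes on $m$, and
let $\alpha\colon I(X)\to\ell^{2}(G,\RR)$ be a homomorphism. Fix
$x_{0}\in X$ and put $f(x)=\alpha(x-x_{0})(1)$. Then $f(v)=\alpha(v)(1)$
for all $v\in I(X)$, and therefore
$$ f(g^{-1}v)=(g^{-1}\alpha(v))(1)=\alpha(v)(g)\;. $$
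Taking $v=x-y$ shows that $f\in\cD(X)$. All the translates of $f$ are
then Dirichlet functions too, so $\alpha(m)(g)=f(g^{-1}m)=0$ for every
$g\in G$.
\end{proof}

For $x,y\in X$ write $x\sim y$ if $f(x)=f(y)$ for all $f\in\cD(X)$. This
is a $G$-invariant equivalence relation, and by Lemma~\ref{lem4} we have
$x\sim y$ exactly when $x-y\in\tor(I(X))$. Denote the class of $x$ by
$[x]$.

The indicator function of a class is in general not a Dirichlet
function. As a substitute we use a discrete version of the
characteristic sequences of smooth functions of Mr\v{c}un \cite{Mrcun}.
Write $\supp(f)=\{y\in X: f(y)\ne0\}$, and call a sequence $(f_{n})_{n}$
in $\cD(X)$ {\em characteristic} for the class $[x]$ if
\begin{enumerate}
\item[(a)] $f_{n}f_{n+1}=f_{n+1}$ for all $n\ge1$, and
\item[(b)] $\bigcap_{n}\supp(f_{n})=[x]$.
\end{enumerate}

\begin{lemma} \label{lem5}
Every class $[x]$ has a characteristic sequence. On any finite subset of
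$X$, all but finitely many terms of such a sequence agree with the
indicator function of $[x]$.
\end{lemma}

\begin{proof}
If $[x]=X$, take $f_{n}=1$. Otherwise list the points of $X\setminus[x]$
as $y_{1},y_{2},\ldots\,$, with repetitions if necessary. For each $k$
some Dirichlet function separates $x$ from $y_{k}$. After subtracting a
constant and rescaling, we get $u_{k}\in\cD(X)$ with $u_{k}(x)=0$ and
$u_{k}(y_{k})=1$. By the definition of $\sim$, the function $u_{k}$
vanishes on the whole class $[x]$.

Choose Lipschitz functions $\chi_{n}\colon\RR\to[0,1]$ with
$\chi_{n}(t)=1$ for $t\le2^{-n-1}$ and $\chi_{n}(t)=0$ for
$t\ge2^{-n}$, and put
$$ v_{n}=\max\{|u_{1}|,\ldots,|u_{n}|\}\;,\qquad
   f_{n}=\chi_{n}\circ v_{n}\;. $$
Each $f_{n}$ is a Lipschitz function of $u_{1},\ldots,u_{n}$, hence a
Dirichlet function. If $f_{n+1}(y)\ne0$, then
$v_{n}(y)\le v_{n+1}(y)<2^{-n-1}$ and so $f_{n}(y)=1$. This gives (a).
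Condition (b) holds because $f_{n}=1$ on $[x]$ and $f_{n}(y_{n})=0$.

Now let $(f_{n})_{n}$ be any characteristic sequence for $[x]$. If
$y\in[x]$, then $f_{n+1}(y)\ne0$ for all $n$, and (a) gives
$f_{n}(y)=1$. If $y\notin[x]$, then $f_{k}(y)=0$ for some $k$, and (a)
gives $f_{n}(y)=0$ for all $n\ge k$. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Let $m=\sum_{y}a_{y}y$ be an element of $\tor(I(X))$. Take any $x\in X$
and a characteristic sequence $(f_{n})_{n}$ for $[x]$. Only finitely
many $a_{y}$ are non-zero, so for large $n$ Lemma~\ref{lem5} and
Lemma~\ref{lem4}~(ii) give
$$ \sum_{y\in[x]}a_{y}=f_{n}(m)=0\;. $$
The part of $m$ supported on $[x]$ is therefore equal to
$\sum_{y\in[x]}a_{y}(y-x)$, and each difference $y-x$ in this sum lies
in $\tor(I(X))$. Summing over the classes proves the theorem. It also
shows that
\begin{equation} \label{eq1}
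\tor(I(X))=\ker\big(\QQ[X]\to\QQ[X/\!\sim]\big)\;.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
Take $X=G/H$, and let $K$ be the stabilizer of the class of the coset
$H$. Then $H\le K$. Since $G$ acts transitively on $X$, the quotient map
$X\to X/\!\sim$ is identified with the projection $G/H\to G/K$. By
\eqref{eq1}, the subgroup $K$ is the $L^{2}$-closure of $H$.

It remains to describe $K$ by cocycles, that is, by maps
$c\colon G\to\ell^{2}(G)$ with $c(gg')=c(g)+gc(g')$. A homomorphism
$\alpha\colon I(G/H)\to\ell^{2}(G)$ gives the cocycle
$c(g)=\alpha(gH-H)$, which vanishes on $H$. Conversely, a cocycle $c$
that vanishes on $H$ is constant on each coset $gH$, and arises in this
way from the map
$$ \alpha\Big(\sum_{i}a_{i}\,g_{i}H\Big)=\sum_{i}a_{i}\,c(g_{i})\;. $$
This map is $G$-equivariant on $I(G/H)$ because $\sum_{i}a_{i}=0$. We
have $g\in K$ if and only if $gH-H\in\tor(I(G/H))$, and by
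Lemma~\ref{lem4}~(i) this means that $c(g)=0$ for all such cocycles.
\end{proof}

For Theorem~\ref{theo3} we need the following standard properties of the
dimension function (see \cite[Chapter 8]{Lueck} and
\cite[Section 2]{JKS}). It is additive on short exact sequences, and it
is preserved by induction from $\cU(A)$ to $\cU(G)$ for $A\le G$. A
submodule of a finitely generated $\cU(G)$-module $P$ has dimension zero
if and only if every homomorphism $P\to\cU(G)$ vanishes on it.

\begin{lemma} \label{lem6}
Let $N$ be a submodule of a finitely generated $\QQ G$-module $M$. Then
$\beta(M/N)\le\beta(M)$, with equality if and only if $N\subset\tor(M)$.
\end{lemma}

\begin{proof}
Let $N'$ be the $\cU(G)$-submodule of $P=\cU(G)\otimes_{\QQ G}M$
generated by the image of $N$. Then
$P/N'\cong\cU(G)\otimes_{\QQ G}(M/N)$, and $P$ has finite dimension, so
$$ \beta(M)-\beta(M/N)=\dim_{\cU(G)}N'\;. $$
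This number is zero if and only if every homomorphism $P\to\cU(G)$
vanishes on $N'$. Such homomorphisms correspond bijectively to the
$\QQ G$-homomorphisms $M\to\cU(G)$, so the condition says that
$N\subset\tor(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
By Theorem~\ref{theo1}, the subgroup $C$ has an $L^{2}$-closure $K$ in
$A$, and Lemma~\ref{lem6} gives $\beta(A,K)=\beta(A,C)$. Our assumption
forces $K=C$. Thus the $\QQ A$-module $I(A/C)$ satisfies
$\tor(I(A/C))=0$, and the same holds for $B$.

Let $T$ be a set of representatives for $G/A$, and put
$$ M_{A}=\ker\big(\QQ[G/C]\to\QQ[G/A]\big)
        =\bigoplus_{t\in T}t\,I(A/C)\cong\QQ G\otimes_{\QQ A}I(A/C)\;. $$
This module is finitely generated, and $\beta(M_{A})=\beta(A,C)$. We
claim that $\tor(M_{A})=0$. Let $m=\sum_{t}tm_{t}$ with $m_{s}\ne0$ for
some $s\in T$. By Lemma~\ref{lem4}~(i) there is a $\QQ A$-homomorphism
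$\alpha\colon I(A/C)\to\ell^{2}(A)\subset\ell^{2}(G)$ with
$\alpha(m_{s})\ne0$. The induced $\QQ G$-homomorphism
$M_{A}\to\ell^{2}(G)$ sends $m$ to $\sum_{t}t\alpha(m_{t})$. This is
non-zero, because the summands are supported on distinct cosets of $A$.
The claim follows. We define $M_{B}$ in the same way, and
$\tor(M_{B})=0$.

Consider the graph $\Gamma$ with vertex set $G/A\sqcup G/B$ and edge set
$G/C$, in which the edge $gC$ runs from $gA$ to $gB$. Since $A$ and $B$
generate $G$, this graph is connected and the sum map
$$ \sigma\colon M_{A}\oplus M_{B}\longrightarrow I(G/C) $$
is surjective. The kernel of $\sigma$ is isomorphic to
$M_{A}\cap M_{B}=H_{1}(\Gamma;\QQ)$. Lemma~\ref{lem6} gives the required
inequality. As $\tor(M_{A}\oplus M_{B})=0$, it also shows that equality
holds if and only if $\sigma$ is injective, that is, if and only if
$\Gamma$ is a tree. By \cite[Chapter I, \S4.1]{Serre}, the graph
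$\Gamma$ is a tree if and only if $A\ast_{C}B\to G$ is an isomorphism.
\end{proof}

\noindent{\it Remark. }
Hilbert space enters the proofs of Theorems~\ref{theo1} and~\ref{theo2}
only through Lemma~\ref{lem4}~(i). Both theorems therefore remain true
with $\ell^{p}(G)$ in place of $\ell^{2}(G)$, for $1\le p<\infty$, if
$\tor$ is defined by homomorphisms to $\ell^{p}(G)$. On the other hand,
the deduction in \cite{JZ,JKS} that $L^{2}$-compressed subgroups are
$L^{2}$-independent uses homological properties of the group algebra in
addition to rigidity. We do not obtain that statement for general groups
\cite[Problem 2]{JKS}.

\end{document}
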